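# On the integrable difference equations on the square with separated variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the partial difference equations $A(u_{i,j})+B(u_{i+1,j})=C(u_{i,j+1})+D(u_{i+1,j+1})$, where the four analytic functions are arbitrary. This class contains both equations which Levi and Yamilov obtained by composing Miura transformations. We assume only one generalized symmetry, of any order and in one direction. The equation then has a first integral, is linearizable, or belongs to one of five explicit families. A Lax pair is constructed for each of the five families.

---

The integrable equations of the form $u_{xy}=F(u)$ have long been known. Zhiber and Shabat [1] showed that a higher symmetry exists only for the linear, Liouville, sine-Gordon and Tzitzeica equations. For differential-difference equations the same approach gave Yamilov's list of Volterra type lattices [2]. In both results the function which defines the equation is arbitrary.

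Less is known on the square lattice. The Adler–Bobenko–Suris classification [3] concerns affine linear equations with the symmetries of the square. Levi and Yamilov [4] went outside it by composing the two Miura transformations of the modified Volterra equation. They obtained
$$(u_{00}-1)(u_{10}+1)=(u_{01}+1)(u_{11}-1),\tag{1}$$
where $u_{kl}$ stands for $u_{i+k,j+l}$, together with its Lax pair and a second equation of the same kind. Deformations of eq. (1) [5, 6] and equations with $3\times3$ Lax pairs [7, 8, 9] were found later.

The classifications by symmetries or conservation laws that we know all fix the order in advance. They treat either polynomial equations [10, 11] or a single unknown function, as in $u_{11}=u_{10}+u_{01}+f(u_{00})$ [5] and $u_{11}=\pm u_{00}+f(u_{10})\pm f(u_{01})$ [12]. Here we put no bound on the order and consider
$$A(u_{00})+B(u_{10})=C(u_{01})+D(u_{11}).\tag{2}$$
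This class contains the last two classes and both equations of [4]. The functions $A,B,C,D$ are holomorphic, with nonvanishing differentials, on a connected Riemann surface $U$, so logarithms are allowed.

We work with germs at a fixed solution $\mathbb Z^2\to U$. A *generalized symmetry* in the direction $i$ is an equation
$$\partial_tu_{i,j}=F_{i,j}(u_{i-n_-,j},\dots,u_{i+n_+,j}),\qquad n_\pm\ge1,\tag{3}$$
compatible with eq. (2), such that on some row every $F_{i,j}$ depends on both of its extreme arguments. Explicit dependence on $i,j$ is allowed. A *first integral* is a function $I_{i,j}(u_{i,j},u_{i,j+1},u_{i,j+2})$, not constant in $u$, with $I_{i+1,j}=I_{i,j}$ on solutions. Both notions are also used with $i$ and $j$ exchanged. Two equations are *equivalent* if they are related by a change $u\to\phi(u)$ and a symmetry of the square.

**Theorem.** *Let eq. (2) have a generalized symmetry in at least one direction. Then it has a first integral, or it is equivalent to a linear equation or to one of*
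$$\frac{u_{00}(u_{10}-1)}{u_{00}-1}=q\,\frac{u_{01}(u_{11}-a)}{u_{01}-a},\tag{4}$$
$$(u_{00}-1)(u_{10}+1)=q\,(u_{01}+1)(u_{11}-1),\tag{5}$$
$$\frac{u_{00}(u_{10}-q)}{u_{00}-1}=q\,\frac{(u_{01}-1)u_{11}}{u_{11}-q},\tag{6}$$
$$u_{00}+\frac1{u_{10}}=q\Big(\frac1{u_{01}}+u_{11}\Big),\tag{7}$$
$$u_{00}\,\rho_\mu(u_{10})=\gamma\,\rho_\mu(u_{01})^r\,u_{11}^p,\qquad \rho_\mu(u)=\frac{u+\mu}{1+\mu u},\tag{8}$$
$$(1-u_{00})(1-u_{10})(1-u_{01})=u_{10}u_{01}u_{11}.\tag{9}$$
*Here $aq\ne0$, $\mu^2\ne0,1$, $p,r\in\{1,-1\}$, and $\gamma=\mu^{2(p-r)}$ must satisfy $\gamma^2=1$.*

*Conversely, each of eqs. (4)–(9) has a rational generalized symmetry with $n_\pm\le2$. Eq. (4) is linearizable, and eqs. (5)–(9) have Lax pairs with a spectral parameter.*

In the absence of first integrals, affine linearity and the bound on the order are therefore consequences of the existence of one symmetry.

The new result is the completeness of the list. Most of its members are known or closely related to known equations:

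- Eq. (4) is of the type of Hietarinta's equation, linearized in [13].
- Eq. (5) is studied in [5, 6]. Eq. (6) is related to it by an invertible transformation of Startsev's type [14], a method applied to eq. (5) in [15].
- Eq. (7) with $q=1$ is Hirota's KdV equation [16].
- Eq. (8) with $p=r$ is the discrete sine-Gordon equation [17]. The second equation of [4] takes this form, with $p=r=1$, after $u\to(1+\mu u)/(1-\mu u)$ and a change of parameter.
- For $p=-r$, eq. (8) requires $\mu^8=1$. The case $\mu^2=-1$ is the equation of Hydon and Viallet [12]. We have not met the case $\mu^4=-1$ in the literature.
- Eq. (9) is the image of the Mikhailov–Xenitidis equation $x_{10}x_{01}(x_{00}+x_{11})+1=0$ [8] under $u=-x_{00}x_{10}x_{01}$. It takes the place of the Tzitzeica equation in the list.

**Lax pairs.** We first rewrite two of the equations. Eq. (6) says that $s_{i,j}=\tilde s_{i,j+1}$, where
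$$s=\frac{q(u_{00}-1)}{u_{00}u_{10}-q},\quad \tilde s=\frac{u_{10}-q}{u_{00}u_{10}-q},\qquad\text{or}\qquad u_{00}=\frac{1-s}{\tilde s},\quad u_{10}=q\,\frac{1-\tilde s}{s}.\tag{10}$$
These formulae transform it invertibly into eq. (5) for $2s-1$, with $1/q$ in place of $q$. It therefore inherits the Lax pair of eq. (5).

For eq. (8) put $\delta_{i,j}=(pr)^{i+j}$, and define signs by $\epsilon_{0,0}=1$, $\epsilon_{i+1,j}=\delta_{i+1,j}\epsilon_{i,j}$, $\epsilon_{i,j+1}=r\delta_{i,j+1}\epsilon_{i,j}$. We have $\rho_\mu(1/u)=\rho_{1/\mu}(u)=1/\rho_\mu(u)$ and $\rho_{-\mu}(-u)=-\rho_\mu(u)$. Hence $v_{i,j}=\gamma^{ij}u_{i,j}^{\epsilon_{i,j}}$ satisfies
$$v_{00}\,\rho_{\mu_{10}}(v_{10})=\rho_{\mu_{01}}(v_{01})\,v_{11},\qquad \mu_{i,j}=\gamma^{ij}\mu^{\delta_{i,j}}.\tag{11}$$
The conditions on $\gamma$ give $\mu_{00}\mu_{11}=\mu_{10}\mu_{01}$, so $\mu_{i,j}=-\beta_j/\alpha_i$ with two-periodic $\alpha_i,\beta_j$.

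Now suppose that a one-parameter matrix group $G(w)$ and invertible matrices $S_{i,j},J_j$ satisfy, identically in $u$,
$$G(A)\,S_{i,j}\,G(B)\,J_j=J_j\,G(C)\,S_{i,j-1}\,G(D).\tag{12}$$
Put
$$L_{i,j}=S_{i+1,j}\,G\big(A(u_{00})+B(u_{10})\big),\qquad N_{i,j}=G\big(-A(u_{01})\big)\,J_{j+1}\,G\big(C(u_{01})\big).$$
By eq. (12), $L_{i,j+1}N_{i,j}=N_{i+1,j}S_{i+1,j}G\big(C(u_{01})+D(u_{11})\big)$. The Lax equation $N_{i+1,j}L_{i,j}=L_{i,j+1}N_{i,j}$ thus holds exactly when $G$ takes the same value on the two sides of eq. (2). Multiplying out the matrices verifies eq. (12) in the following cases.

For eq. (5), with $e^A=e^D=u-1$, $e^B=u+1$ and $e^C=q(u+1)$:
$$G=\begin{pmatrix}1&0\\0&e^w\end{pmatrix},\quad S=\begin{pmatrix}1&q^j\lambda\\1&0\end{pmatrix},\quad J=\begin{pmatrix}q&-2q^j\lambda\\-2q&1\end{pmatrix}.$$
For eq. (7):
$$G=\begin{pmatrix}1&w\\0&1\end{pmatrix},\quad S=\begin{pmatrix}0&-q^{-j}\lambda\\q^j&0\end{pmatrix},\quad J=\begin{pmatrix}0&q(1-q^{-2j}\lambda)\\1&0\end{pmatrix}.$$
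For eq. (11), with $e^A=e^D=v$ and $e^B=e^C=\rho_{\mu_{i,j}}(v)$:
$$G=\begin{pmatrix}e^w&0\\0&1\end{pmatrix},\quad S=\begin{pmatrix}1&\lambda\alpha_i\\\lambda\alpha_i&1\end{pmatrix},\quad J=\begin{pmatrix}1&\lambda\beta_j\\\lambda\beta_j&1\end{pmatrix}.$$
For eq. (9), with $e^A=1-u$, $e^B=e^{-C}=(1-u)/u$ and $e^D=u$:
$$G=e^{w/3}\,\mathrm{diag}(e^{-w},1,1),\quad S=\begin{pmatrix}0&1&0\\1&0&1\\\lambda&1&0\end{pmatrix},\quad J=\begin{pmatrix}1&0&1\\\lambda&1&0\\1&\lambda&0\end{pmatrix}.$$
On a generic constant row the ratios of the eigenvalues of $L_{1,j}L_{0,j}$ depend on $\lambda$, so $\lambda$ cannot be gauged away.

**Symmetries.** Let $T$ be the shift in $i$. A single subscript here denotes this shift.

The substitution $u_{i,j}=\phi_{i+1,j}/\phi_{i,j}$, with the rows of $\phi$ suitably normalized, turns eq. (4) into the linear equation $\phi_{10}-\phi_{00}=q^i(\phi_{11}-a\phi_{01})$. Its symmetry $\partial_t\phi_{i,j}=\phi_{i,j+1}+\phi_{i,j-1}$ gives
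$$\partial_tu_{i,j}=\chi_{i,j}(u_{i,j+1}-u_{i,j})+\frac{u_{i,j-1}-u_{i,j}}{\chi_{i,j-1}},\qquad \chi_{i,j}=q^{-i}\frac{u_{i,j}-1}{u_{i,j+1}-a}.$$

Eqs. (5), (6) and (7) have, respectively, the symmetries
$$u_t=q^j(u^2-1)(u_1-u_{-1}),\quad u_t=q^{-j}u(1-T^{-1})\frac{u+u_1-1-q}{uu_1-q},\quad u_t=q^{-2j}u(1-T^{-1})\frac1{1+uu_1}.$$
Under the first, each side $W$ of eq. (5) obeys $W_t=q^jW(W_1-W_{-1})$. Under the third, each side of eq. (7) obeys $W_t=q^{-2j}(1/W_1-1/W_{-1})$. The second follows from the first by eq. (10), up to a constant factor.

For eq. (9) put $h=u_1/\Delta$ and $\tilde h=(1-u)/\Delta$, where $\Delta=1-u+uu_1$. With $H=h_{-1}h_{-2}$ and $\tilde H=\tilde h_{-1}\tilde h_{-2}$, the symmetry is
$$(\log u)_t=(T^2-1)\tilde H+(T-1)H,\qquad (\log(1-u))_t=(T^2-T)\tilde H+(T^2-1)H.$$
The two formulae agree, as one sees by adding the identities
$$\tilde h_1\tilde h+(1-u)h_1h=\tilde h,\qquad uhh_{-1}-(1-u)\tilde h\tilde h_{-1}=h_{-1}-\tilde h,\qquad -u\tilde H-H=-h_{-1}.$$
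Eq. (9) reads $W_{i,j}=\tilde W_{i,j+1}$, where $W=(1-u)(1-u_1)/u_1=1/h-1$ and $\tilde W=uu_1/(1-u)=1/\tilde h-1$. These functions obey the same lattice equation, since $(\log W)_t=(T^3-1)H$ and $(\log\tilde W)_t=(T^3-1)\tilde H$.

For eq. (11) we use the confluence of two Bäcklund transformations, an idea of Rasin and Schiff [18]. See [19] for other equations with periodic coefficients. The potential $x$ defined by $v=x_{10}/x_{01}$ and $\rho_{\mu_{i,j}}(v)=x_{11}/x_{00}$ satisfies
$$x_{11}=x_{00}\,\frac{\alpha_ix_{10}-\beta_jx_{01}}{\alpha_ix_{01}-\beta_jx_{10}}.$$
This equation is multidimensionally consistent [3]. Thus the Riccati equation $y_1=x(\alpha_ix_1-\sigma y)/(\alpha_iy-\sigma x_1)$ is compatible with its analogue in $j$. Moreover, two of its solutions $y^\pm$, with parameters $\sigma_\pm$, give a new solution $x(\sigma_+y^+-\sigma_-y^-)/(\sigma_+y^--\sigma_-y^+)$. Differentiating at $\sigma_+=\sigma_-$, we see that $x(y^++y^-)/(y^+-y^-)$ solves the linearized equation.

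On a finite rectangle, prescribe generic values of $y^-$ at a left corner and of $y^+$ at a right corner, and let $\sigma\to\alpha_0$. For even $i$ the Riccati map degenerates, and $y^-_1\to-x$, $y^+\to x_1$. The Riccati equation at odd $i$ gives the other limits. With $W=x_2/x$ and $\nu=\alpha_1/\alpha_0$, the limit $\Theta$ of $-y^+/y^-$ is $W_{-1}\rho_\nu(W_{-2})$ for even $i$ and $W_{-1}\rho_\nu(W)$ for odd $i$. Hence
$$\partial_t\log v_{i,j}=\frac1{1+\Theta_{i+1,j}}-\frac1{1+\Theta_{i,j+1}}$$
is compatible with eq. (11). It involves only row $j$ of $v$, because $W_{i,j+1}$ is the common value of the two sides of eq. (11). If $\nu^2=1$ it is a symmetry with $n_\pm=1$. Otherwise we add the analogous flow for $\sigma=\alpha_1$ and obtain one with $n_\pm=2$. This proves the converse part of the Theorem.

**Integrability conditions.** Assume now that eq. (2) has a symmetry (3), with the dependence on the extreme arguments holding on row $0$. This hypothesis is preserved by the two *reflections*
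$$i\to-i:\ A\leftrightarrow B,\ C\leftrightarrow D;\qquad\qquad j\to-j:\ A\leftrightarrow C,\ B\leftrightarrow D.$$
Put
$$w_i=A(u_{i,0})+B(u_{i+1,0})=C(u_{i,1})+D(u_{i+1,1}).$$
For each $k$, the column $\mathbf u_k=(u_{k,j})_{j\in\mathbb Z}$ and $w=(w_i)$ are independent coordinates on solutions. The column $\mathbf u_{k+1}$ is a function of $\mathbf u_k$ and $w_k$.

The derivative $K_i=\partial_tw_i$ is a function of $(u_{0,0},w)$ and also of $(u_{0,1},w)$, so it depends on $w$ alone. In other words, the two sides of eq. (2) are Miura transformations into the same lattice. The function $K_i$ depends on $w_{i-n_-},\dots,w_{i+n_+}$, and on both extreme arguments.

Let $\partial_l^-$ be the derivative in $w_l$ with the columns $k\le l$ fixed, and $\partial_l^+$ the derivative with the columns $k>l$ fixed. The field $Z_l=\partial_l^--\partial_l^+$ annihilates $w$, and
$$\begin{aligned}Z_lA(u_{l,0})&=-1,& Z_l\big(A(u_{l,j})-C(u_{l,j+1})\big)&=0,\\ Z_lB(u_{l+1,0})&=1,& Z_l\big(B(u_{l+1,j})-D(u_{l+1,j+1})\big)&=0.\end{aligned}\tag{13}$$
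In particular $[\partial_l^-,Z_n]=0$ for $n\le l$, and $[\partial_l^+,Z_n]=0$ for $n\ge l$. The $Z_l$ are a variant of the characteristic vector fields of Habibullin and Gudkova [20]. They satisfy a condition in which the order of the symmetry does not appear.

**Lemma 1.** *For $k\ne n$ there is a nonzero polynomial $P$, with coefficients depending only on $w$, such that $P(\mathrm{ad}\,Z_k)Z_n=0$.*

*Proof.* Let $\xi_k$ be the field which annihilates $w$ and agrees with $\partial_t$ on $\mathbf u_k$. Then $\xi_{k+1}-\xi_k=K_kZ_k$. By eq. (3), $[\partial_l^-,\xi_{l-n_+}]=[\partial_l^+,\xi_{l+n_-+1}]=0$. Writing $K_{n,l}=\partial K_n/\partial w_l$, we get
$$[\partial_l^-,\xi_k]=\sum_{n=l-n_+}^{k-1}K_{n,l}Z_n\quad(k\le l),\qquad [\partial_l^+,\xi_k]=-\sum_{n=k}^{l+n_-}K_{n,l}Z_n\quad(k\ge l).\tag{14}$$
Subtracting these relations at $k=l$ gives
$$[Z_l,\xi_l]=\sum_{n=l-n_+}^{l+n_-}K_{n,l}Z_n.\tag{15}$$

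Use the coordinates $(\mathbf u_0,w)$. Call a field *finite* if it is a finite sum $\sum e_r(w)X_r$, where the $e_r$ are meromorphic and the $X_r$ are fields in the variables $\mathbf u_0$ alone. Commutators of finite fields are finite, and so are their $w$-derivatives.

By eq. (14), all repeated derivatives of $\xi_0$ in $w_l$ are combinations, with coefficients depending on $w$, of $Z_{-n_+},\dots,Z_{-1}$ if $l\ge0$, and of $Z_0,\dots,Z_{n_--1}$ if $l<0$. So for each $l$ all components of $\xi_0$ satisfy one linear ordinary differential equation in $w_l$, with coefficients depending only on $w$. Only finitely many $w_l$ occur. A common solution of these equations is determined by a finite jet at a generic point, so the solutions form a finite-dimensional space. Hence $\xi_0$ is finite.

The extreme coefficients $K_{l-n_+,l}$ and $K_{l+n_-,l}$ are nonzero. Eq. (14) with $k=0$ therefore shows, step by step, that $Z_{-1},\dots,Z_{-n_+}$ and $Z_0,\dots,Z_{n_--1}$ are finite. Eq. (15), for $l=0,1,\dots$ and for $l=-1,-2,\dots$, then shows by induction that all $\xi_l$ and $Z_n$ are finite. The same holds with any column in place of $\mathbf u_0$.

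For $n>k$ the field $\partial_k^+$ commutes with $Z_k$ and $Z_n$, so $(\mathrm{ad}\,Z_k)^rZ_n=(\mathrm{ad}\,\partial_k^-)^rZ_n$. These fields are linearly dependent over the functions of $w$, because $Z_n$ is finite with respect to $\mathbf u_k$. The case $n<k$ follows by reflection. ∎

A *quasipolynomial* is a finite linear combination of functions $x^ne^{cx}$. If $Z_kI$ is constant, Lemma 1 gives $P(Z_k)Z_nI=0$. So $Z_nI$ is a quasipolynomial of the time along each trajectory of $Z_k$.

**Lemma 2.** *We have $dB/dA=\Phi(B)$ and $dD/dC=\Psi(D)$ with quasipolynomials $\Phi,\Psi$. There is a finite-dimensional translation invariant space $\mathcal E$ of quasipolynomials, containing $\Phi-\Psi$, $\Phi'$ and $\Psi'$, such that*
$$\mathcal W:=\mathcal E(B)\,dA=\mathcal E(D)\,dC.\tag{16}$$
*Likewise $dA/dB=\tilde\Phi(A)$ and $dC/dD=\tilde\Psi(C)$, and there is such a space $\tilde{\mathcal E}\ni\tilde\Phi-\tilde\Psi,\tilde\Phi',\tilde\Psi'$ with*
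$$\tilde{\mathcal W}:=\tilde{\mathcal E}(A)\,dB=\tilde{\mathcal E}(C)\,dD.\tag{17}$$

*Proof.* Write $u_j=u_{0,j}$, $X=-Z_0$ and $Y=Z_{-1}$. By eq. (13) these fields do not depend on $w$. So $P(\mathrm{ad}\,Y)X=0$ for a polynomial with constant coefficients, and by analyticity this holds for all $u_j\in U$. Both $B(u_0)$ and $D(u_1)$ serve as the time of $Y$. Applying $X$ to them gives the first claim.

The functions $I_j=B(u_j)-D(u_{j+1})$ are annihilated by $Y$. With $\theta=dA/dC$,
$$XI_j=\theta(u_1)\cdots\theta(u_j)\big[\Phi(B(u_j))-\Psi(D(u_{j+1}))\big],\qquad j\ge1.$$
On each trajectory of $Y$ this equals $E(D(u_1))$, where $P(d/dx)E=0$. Let $\mathcal E$ be the span of all these $E$ and their translates. It is finite-dimensional because $P$ does not depend on $j$.

Move such a trajectory up by one row and choose a new $u_1$ freely. Then $XI_{j+1}=\theta(u_1)E(B(u_1)+c)$, where $c=-I_1$ ranges over an open set. Hence $\theta\,\mathcal E(B)\subset\mathcal E(D)$. The dimensions agree, which gives eq. (16).

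Finally, $XI_1=\theta\,[\Phi(B)-\Psi(B+c)]$. By eq. (16), $\Phi(x)-\Psi(x+c)\in\mathcal E$ for an open set of $c$, and so for all $c$. Differentiation in $c$ and in $x$ completes the proof. Eq. (17) follows by reflection. ∎

**Lemma 3.** *Let $A,B$ be any two local coordinates such that $dB/dA=\Phi(B)$ and $dA/dB=\tilde\Phi(A)$ are quasipolynomials. Then $\Phi'''=\kappa^2\Phi'$ for a constant $\kappa$. Thus $\partial_A$ and $\partial_B$ have coefficients of degree at most two in $z=e^{\kappa B}$, or in $z=B$ if $\kappa=0$.*

*Proof.* If $\tilde\Phi$ has no zeros, it is an exponential and $\Phi$ is at most linear. Otherwise consider, at a zero of order $m$, the meromorphic germs $\Phi^{(r)}(B)=(\tilde\Phi\,\partial_A)^r(1/\tilde\Phi)$. They are linearly dependent.

If $m\ge2$, their orders $-m,-1,m-2,\dots$ increase strictly until a germ is constant. Hence $m=2$ and $\Phi''$ is constant.

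If $m=1$, let $\kappa$ be the value of $\tilde\Phi'$ at the zero. Then $s=e^{\kappa B}$ is a local coordinate there, and the linear dependence shows that $\Phi=\sum_{r=-1}^k\phi_rs^r$ with $\phi_{-1}\phi_k\ne0$. Suppose $k\ge1$. As $s\to\infty$, the function $A=\int dB/\Phi$ tends to a simple zero of $\tilde\Phi$ at which $\tilde\Phi'=-k\kappa$. By the same argument $\Phi$ is a Laurent polynomial in $s^k$, so $k=1$. ∎

**Lemma 4.** *Up to additive constants and a common constant factor, the pair $(A,B)$ has one of the following forms in a suitable coordinate $z$. The same holds for $(C,D)$.*

- (I) $dB/dA$ is constant;
- (II) $A=z$, $B=1/z$;
- (III) $e^A=z$, $e^B=\rho_\mu(z)$, with $\mu^2\ne0,1$;
- (IV) $e^A=(z-1)^m$, $e^B=z$, with $m=\pm1$.

*Proof.* Let $\Phi$ be nonconstant. By Lemma 3, $\Phi'''=\kappa^2\Phi'$ and $\tilde\Phi'''=\tilde\kappa^2\tilde\Phi'$. On $x=A(u_{0,0})$ the fields $Z_{-1}$ and $Z_1$ act as $\tilde\Phi(x)\partial_x$ and $\Phi(w_0-x)\partial_x$. For generic $w$, Lemmas 1 and 3 make both quadratic in one coordinate. Let $S$ be the Schwarzian derivative of that coordinate with respect to $x$. A quadratic field $f\partial_x$ satisfies $f'''+2Sf'+S'f=0$, and integration gives
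$$2S=-\tilde\kappa^2+\frac{c_1}{\tilde\Phi(x)^2}=-\kappa^2+\frac{c_2}{\Phi(w_0-x)^2}.$$

If $\kappa^2\ne\tilde\kappa^2$, then $c_1c_2\ne0$, and $\tilde\Phi(x)$ and $\Phi(w_0-x)$ have the same zeros. As $w_0$ is generic, they have none. But a zero-free $\tilde\Phi$ makes $\Phi$ linear, and then $\Phi$ has a zero. So $\kappa^2=\tilde\kappa^2$.

These two numbers are the discriminants of the non-proportional quadratic fields $\partial_B$ and $\partial_A$. If they vanish we get (II). Otherwise the fields have no common zero or one, and we get (III) or (IV). ∎

Let $(A,B)$ be in one of the forms (II)–(IV), and put $z_i=z(u_{i,0})$. For fixed $w$, each $z_i$ is a Möbius function of $z_0$. Define
$$\mathcal L(z)\tau=C-\frac1{\tau+D}\ \ \text{ in case (II)},\qquad \mathcal L(z)\tau=e^C\mathcal M(e^D\tau)\ \ \text{ in cases (III), (IV)},$$
where $\mathcal M$ is the Möbius map with $e^{-A}=\mathcal M(e^B)$. Let $\Pi_n=\mathcal L(z_n)\cdots\mathcal L(z_0)$. The next condition is a form of singularity confinement [21].

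**Lemma 5.** *For generic $w$, the function $\Pi_n(z_0)$ continues holomorphically, with values in $PGL_2$, along every path which avoids the poles of $dB(z_0)$ and $dA(z_n)$.*

*Proof.* Let $\tau_i$ be $B(u_{i,-1})-D(u_{i,0})$ in case (II), and its exponential otherwise. Eq. (2) gives $\tau_{n+1}=\Pi_n\tau_0$. By eq. (13), $Z_n\tau_{n+1}=0$ and $Z_nA(z_n)=-1$. So $Z_n\tau_0$ is the quadratic polynomial in $\tau_0$ which represents $\Pi_n^{-1}d\Pi_n/dA(z_n)\in sl_2$. Since $Z_{-1}\tau_0=0$, Lemma 1 shows that its coefficients are quasipolynomials in $B(z_0)$. Thus $\Pi_n$ solves a linear system $d\Pi_n=\Pi_n\,\Omega(B(z_0))\,dA(z_n)$ with entire $\Omega$. ∎

**Completeness of the list.** We regard $C,D$ as functions of $z$ and continue them analytically. Call eq. (2) *degenerate* if $dC=\kappa\,dA$ and $dD=\kappa\,dB$ for a constant $\kappa$. Its left-hand side then satisfies a linear first order recurrence in $j$, so there is a first integral. By reflection, the following four cases cover all possibilities.

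*Case 1: both pairs have the form (I).* If the constants $\Phi$ and $\Psi$ are equal, $A(u_{00})-C(u_{01})$ satisfies a linear first order recurrence in $i$, and there is a first integral. Otherwise $1\in\mathcal E$. By eq. (16), $C$ is then an entire function of $A$ with an entire inverse, so the equation is linear.

*Case 2: $(A,B)$ has the form (II).* Here $\Phi=\tilde\Phi=-x^2$, so $\mathcal E$ and $\tilde{\mathcal E}$ contain $1$ and $x$. By eqs. (16) and (17), $C'$ and $DC'$ are entire in $1/z$, while $z^2D'$ and $z^2CD'$ are entire in $z$. Hence $C$ and $D$ are Laurent polynomials.

Also $1/C'$ and $1/(zC')$ are entire in $D$, and symmetrically with $C$ and $D$ exchanged. So $C'$ and $D'$ are monomials, and $z$ is a meromorphic function of $D$ and of $C$. Each of $C,D$ is therefore linear in $z$ or in $1/z$. The conditions on $DC'$ and $z^2CD'$ show that they are not of the same kind.

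With $c=C(z_1)$, $d=D(z_0)$ and $V=C(z_0)+D(z_1)$,
$$\Pi_1=\begin{pmatrix}cV-1&cVd-c-d\\V&Vd-1\end{pmatrix},\qquad 1/z_1=w_0-z_0.$$
This matrix has determinant $1$, so its entries are holomorphic at $z_0=\infty$ by Lemma 5.

If $C=\alpha z$ and $D=\beta/z+e$, boundedness of $V$ gives $\alpha=\beta$, and the equation is degenerate. If $C=\alpha/z$ and $D=\beta z+e$, the upper right entry first gives $e=0$ and then $(\alpha-\beta)(1-\alpha\beta)=0$. For $\alpha=\beta$ we get eq. (7). For $\alpha\beta=1$ we get eq. (7) with $i,j$ exchanged, where $z=\sqrt{-\alpha}\,u$.

*Case 3: $(A,B)$ has the form (III).* The poles of $dA$ are $a_1=0$, $a_2=\infty$, and those of $dB$ are $b_1=-1/\mu$, $b_2=-\mu$. Both $\mathcal E$ and $\tilde{\mathcal E}$ contain $e^{\pm x}$. Hence
$$e^{\pm D}\frac{dC}{dA},\quad e^{\pm C}\frac{dD}{dB},\quad e^{\pm B}\frac{dA}{dC},\quad e^{\pm A}\frac{dB}{dD}\qquad\text{are entire in } B,\ A,\ D,\ C\text{ respectively}.\tag{18}$$

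In particular $e^{2D}$ is meromorphic in $B$, and $(dD/dB)^2$ is entire in $A$. So $(dD)^2$ continues meromorphically along every path on the sphere, and is rational. Its poles are at most double and lie among the four points $a_k,b_k$. The same holds for $(dC)^2$. By the last two conditions in (18), neither has zeros elsewhere. Moreover $dD$ is unbranched at $a_k$, with residue $p_k\in\frac12\mathbb Z$, and $dC$ is unbranched at $b_k$, with residue $r_k\in\frac12\mathbb Z$. At a branch point we set the residue equal to zero.

Apply Lemma 5 at $z_0=a_k$, where $z_1=b_k$. With $V=e^{C(z_0)+D(z_1)}$,
$$\Pi_1=\begin{pmatrix}e^{C(z_1)}&0\\0&1\end{pmatrix}\begin{pmatrix}\mu^2V+1&-\mu(V+1)\\-\mu(V+1)&V+\mu^2\end{pmatrix}\begin{pmatrix}e^{D(z_0)}&0\\0&1\end{pmatrix}.$$
The product of the off-diagonal entries divided by the determinant is holomorphic, so $V+1/V$ is holomorphic. Hence
$$\mathrm{res}_{a_k}dC+\mathrm{res}_{b_k}dD=0,\tag{19}$$
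and $V$ has a finite nonzero limit $V_k$. The middle factor then has an invertible limit, so $p_k=0$ if and only if $r_k=0$.

If $p_kr_k\ne0$, the entry of the middle factor which is multiplied by the largest coefficient must tend to zero. This gives
$$V_k=-\mu^{\,\mathrm{sgn}\,p_k+\mathrm{sgn}\,r_k}.\tag{20}$$
But $V_k$ is proportional to $\exp(\pm w_0\,\mathrm{res}_{b_k}dD)$. So in this case both residues in eq. (19) vanish.

Suppose that $dD$ is branched, necessarily at both $b_k$. Since $e^CdD$ is meromorphic there, $r_k\ne0$ and so $p_k\ne0$. The total order of $(dD)^2$ is $-4$, so its orders at $b_1,b_2$ are odd, at least $-2$, and sum to zero. At one of these points, therefore, $D-D(b)\sim(z-b)^{3/2}$. This is impossible, since $e^{2B}\sim(z-b)^{\pm2}$ is meromorphic in $D$. The same argument applies to $dC$.

Thus $dC$ and $dD$ are rational with simple poles, and each has at most one pole in each pair $\{a_k,b_k\}$. So each has exactly two poles and no zeros. By (18), the nonzero $p_k$ and $r_k$ equal $\pm1$. There are three possibilities.

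If $p_1=p_2=0$, eq. (19) shows that the equation is degenerate.

If $p_1p_2\ne0$, we may write $e^C=\rho_\mu(z)^r$ and $e^D=\gamma z^p$. Then $V_1=-\gamma\mu^{r-p}$ and $V_2=-\gamma\mu^{p-r}$. Eq. (20) gives $\gamma=\mu^{2(p-r)}=\mu^{2(r-p)}$, and we obtain eq. (8).

Otherwise, after $z\to1/z$ if necessary, $p_1=p\ne0=p_2$. Eqs. (19) and (20) give $e^C=(1+\mu z)^{-p}$ and $e^D=-[(1-\mu^2)z/(z+\mu)]^p$. With $u=\mu z/(1+\mu z)$ and $q=\mu^2/(\mu^2-1)$ the equation is
$$\frac{u_{00}(u_{10}-q)}{u_{00}-1}=q\Big(\frac{(u_{01}-1)u_{11}}{u_{11}-q}\Big)^p.$$
For $p=1$ this is eq. (6). For $p=-1$, exchanging $i$ and $j$ gives eq. (23) below with $\beta=1$, $\zeta=u$ and $\eta=q/u$, which has a first integral.

*Case 4: $(A,B)$ has the form (IV), and $(C,D)$ has the form (I) or (IV).* Put $\zeta=(z-1)/z$. Now $\Phi=m(1-e^{-x})$ and $\tilde\Phi=m(1+e^{-mx})$, so
$$e^{-x},\ \Psi-m\in\mathcal E,\qquad e^{-mx},\ \tilde\Psi-m\in\tilde{\mathcal E}.$$
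It follows that $\mathcal W\cap\tilde{\mathcal W}$ contains $d\log\zeta$, $dD-m\,dC$ and $d\log(dD/dC)$. A function which is a quasipolynomial both in $\log z$ and in $\log(z-1)$ is entire and of polynomial growth. Hence
$$\mathcal W\cap\tilde{\mathcal W}\subset\mathbb C[z]\,d\log\zeta.\tag{21}$$

For $m=1$ we have $\mathcal L\tau=e^C/(e^D\tau-1)$, and we use Lemma 5 for $\Pi_2$ at $(z_0,z_1,z_2)=(1,\infty,0)$. For $m=-1$ we have $\mathcal L\tau=e^C(e^D\tau-1)$, and we use it for $\Pi_1$ at $(z_0,z_1)=(1,0)$. In the latter case the coefficient of $\tau$ shows that the residues of $dC+dD$ at $0$ and $1$ cancel:
$$\mathrm{res}_\infty(dC+dD)=0\qquad\text{if } m=-1.\tag{22}$$
Below, a subscript $0$, $1$ or $2$ denotes the value at $z_0$, $z_1$ or $z_2$.

(a) *Let $\Psi$ be constant.* If $\Psi\ne m$, then $1$ belongs to $\mathcal E$ and $\tilde{\mathcal E}$, so $A$ and $B$ are entire in $C$. The relation $e^B-e^{mA}=1$ then contradicts Picard's theorem.

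So $\Psi=m$. Put $s=e^{-mC}$ and $e^D=\beta/s$. Then $ds\in\mathcal W\cap\tilde{\mathcal W}$, so $s=k\log\zeta+R(z)$ with a polynomial $R$. By eq. (16), $\log\zeta$ is a quasipolynomial in $\log s$. If $n=\deg R>0$, then near $z=\infty$ the function $\log\zeta$ is a power series in $s^{-1/n}$, and this series must terminate. Both $\log\zeta$ and $z$ would be algebraic in $s$, which is impossible. We may therefore take $s=\log\zeta+c$.

For $m=1$ we have $\mathcal L\tau=1/(\beta\tau-s)$. The matrix $\Pi_2$ has constant determinant and the entry $\beta+s_0s_1$, which is not holomorphic. So this case is excluded.

For $m=-1$ we have $\Pi_1\tau=\beta^2\tau-\beta s_0-s_1$, so $\beta=1$. The equation then says that $\omega=z_{00}s_{01}$ satisfies $T\omega=\omega-s_{01}=\zeta_{00}\,\omega$. Hence $\omega_{i,j}+\log\omega_{i,j+1}+ci$ is a first integral.

In the remaining subcases
$$e^C=(y-1)^{m'/\kappa},\qquad e^D=\beta y^{1/\kappa},\qquad m'=\pm1,\qquad \eta=(y-1)/y.$$
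The reflection $j\to-j$ exchanges $(z,m,\kappa)$ with $(y,m',1/\kappa)$. By eq. (21) and its reflection, $d\log\eta=R(z)\,d\log\zeta$ and $d\log\zeta=\tilde R(y)\,d\log\eta$ with polynomials $R,\tilde R$.

(b) *Let $m\ne m'$,* say $m=-1$. Both $dC$ and $dD$ lie in the space (21). So $y$ is rational in $z$ and, by reflection, it is a Möbius function. The form $dC+dD=\kappa^{-1}d\log[y(y-1)]$ has three simple poles, which must be $z=0,1,\infty$. This contradicts eq. (22).

(c) *Let $m=m'$ and $R$ be nonconstant.* Since $R(z)\tilde R(y)=1$, the function $\eta$ is algebraic in $z$, and $d\log\eta$ has only simple poles. So $\deg R=1$, likewise $\deg\tilde R=1$, and $y$ is a Möbius function of $z$. It permutes $0,1,\infty$ and moves $\infty$. Eq. (22) excludes $m=-1$.

After the reflection $i\to-i$, $z\to1-z$, $y\to1-y$ if necessary, we have $y(1)=\infty$. The function $e^{-D}dC/dA\sim(z-1)^{1/\kappa}$ is holomorphic at $z=1$ by eq. (16), so $1/\kappa$ is a positive integer. By reflection $\kappa=1$, and
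$$\mathcal L=\begin{pmatrix}0&y-1\\\beta y&-1\end{pmatrix}.$$
This has an invertible projective limit at $y=\infty$ and has rank one at $y=0,1$. By Lemma 5 the product $\mathcal L(z_2)\mathcal L(z_1)$ must vanish in the limit. That happens only if $y_1=0$, $y_2=1$ and $\beta=1$. So $y=1/(1-z)$, and the change $z=1/u$, $j\to-j$ gives eq. (9).

(d) *Let $m=m'$, $R$ be a constant $k$, and $\kappa\ne1$.* Then $\eta=c\zeta^k$. Since $e^{-D}dC\in\mathcal W$, the function $y^{1-1/\kappa}$ is entire in $\log z$. Its logarithmic derivative is meromorphic at $z=1$, so $k$ is an integer. By reflection $k=\pm1$.

If $k=1$ and $c=1$, the equation is degenerate. If $k=1$ and $c\ne1$, then $y$ has a pole at some $z\ne0,\infty$, so $1/\kappa-1$ is a positive integer. By reflection so is $\kappa-1$, which is impossible.

If $k=-1$, then $y=(z-1)/(z-1-cz)$ vanishes at $z=1$. So $1-1/\kappa$ and, by reflection, $1-\kappa$ are positive integers, and $\kappa=-1$. As $y^2$ is entire in $\log z$, we get $c=1$ and $y=1-z$. For $m=-1$ this gives eq. (5) for $u=2z-1$, with $i,j$ exchanged. For $m=1$ the projective limits of $\mathcal L(z_2),\mathcal L(z_1),\mathcal L(z_0)$ are the matrix units $E_{12},E_{22},E_{21}$. Their product is nonzero and singular, contrary to Lemma 5.

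(e) *Let $m=m'=1$, $\eta=c\zeta^k$ and $\kappa=1$.* We can take
$$\mathcal L=\begin{pmatrix}0&\eta\\\beta&\eta-1\end{pmatrix}.$$
The functions $\eta_1$, $\eta_0\eta_2$ and $\det\Pi_2$ are holomorphic and nonzero, so the entries of $\Pi_2$ must be holomorphic. The upper left entry is $\beta\eta_2(\eta_1-1)$. Hence $k$ is an integer and, by reflection, $k=\pm1$. If $k=1$, the same entry gives $c=1$, and the equation is degenerate.

If $k=-1$, the lower right entry is $(\beta-1)\eta_0(\eta_1-1)$ plus a holomorphic function, so $(\beta-1)(c-1)=0$. For $c=1$ we get eq. (5) with $u=2z-1$ and $q=\beta$. For $\beta=1$ we get eq. (6) with $u=\zeta$, $q=c$ and $i,j$ exchanged.

(f) *Let $m=m'=-1$, $\eta=c\zeta^k$ and $\kappa=1$.* The equation is
$$\frac{z_{10}}{z_{00}-1}=\beta\,\frac{y_{11}}{y_{01}-1},\tag{23}$$
and
$$\Pi_1\tau=\frac{\beta(\beta\tau-1)}{\eta_0\eta_1}+\frac{\beta-1}{\eta_1}+1.$$
If $\beta\ne1$, Lemma 5 shows that $k$ is a positive integer, and by reflection $k=1$. This is eq. (4) with $u=\zeta$, $a=1/c$ and $q=c/\beta$.

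If $\beta=1$, the function $\omega=y_{01}/z_{00}$ satisfies $T\omega-1=(\omega-1)/\zeta_{00}$ and $1-1/T\omega=(1-1/\omega)/\eta_{01}$. So $c^i(1-1/\omega_{i,j})(\omega_{i,j+1}-1)^{-k}$ is a first integral. The Theorem is proved. ∎

We have not decided which of the equations with a first integral possess a symmetry (3). Equations whose variables do not separate, such as those of [7, 8], also lie outside this classification.
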